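\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm{Hof}}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The large scale geometry of groups of measure-preserving homeomorphisms}
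\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed connected PL manifold of dimension at least two, other than a non-orientable surface. We decide whether the identity component of its group of measure-preserving homeomorphisms has a quasi-isometry type in the sense of Rosendal. There are two cases: (1) in dimension at least three it does, and its inclusion into $\Homeo_0(M)$ is a quasi-isometry; (2) on a surface it does not, because it contains a coarsely embedded copy of $\R^{\N}$. As a corollary, the group of the $n$-sphere is coarsely bounded exactly when $n\neq 2$. The first case is proved by following a measure along an isotopy with the help of spanning trees, and the second by means of Hofer's metric and link spectral invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

Homeomorphism groups of manifolds are far from locally compact, and yet they have a large scale geometry which depends only on their structure as topological groups. The general theory is due to Rosendal \cite{R14,R22}, who asked whether it applies to the homeomorphisms of a surface and to groups of diffeomorphisms \cite[Problems 61 and 62]{R14}. Mann and Rosendal \cite{MR} then proved that, for every compact manifold $M$, the identity component $\Homeo_0(M)$ has a well-defined quasi-isometry type, represented by a fragmentation norm.

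This article is about the conservative version of their theorem. Let $M$ be closed and connected, and let $\mu$ be a probability measure on $M$ which has no atoms and is positive on non-empty open sets. We write $\Homeo_0(M,\mu)$ for the group of elements of $\Homeo_0(M)$ which preserve $\mu$, with the $C^0$ topology.

\begin{question}\label{q:type}
Does $\Homeo_0(M,\mu)$ have a well-defined quasi-isometry type?
\end{question}

Fathi \cite{Fathi} showed that the inclusion of $\Homeo_0(M,\mu)$ into $\Homeo_0(M)$ is a weak homotopy equivalence. The large scale counterpart of this result would be a positive answer to the next question.

\begin{question}\label{q:incl}
Is the inclusion $\Homeo_0(M,\mu)\to\Homeo_0(M)$ a quasi-isometry?
\end{question}

Neither answer follows from \cite{MR}. A closed subgroup need not inherit a quasi-isometry type, and a short factorization of a measure-preserving map in $\Homeo_0(M)$ may distort the measure without any bound along the way. To our knowledge, the two questions have not been treated before. We will see that the answer to both depends on the dimension.

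\subsection{Dimension at least three}

We first make the terminology precise. A {\bf length function} on a topological group $G$ is a continuous map $\ell:G\to[0,\infty)$ such that $\ell(\id)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le \ell(g)+\ell(h)$. A subset of $G$ is {\bf coarsely bounded} if every length function is bounded on it, and $G$ is {\bf locally bounded} if some neighborhood of the identity is coarsely bounded. A length function $\ell$ is {\bf maximal} if every length function $\ell'$ satisfies $\ell'\le C\ell+C$ for some constant $C$.

Any two maximal length functions give quasi-isometric pseudometrics $\ell(g^{-1}h)$. When one exists, it defines the {\bf quasi-isometry type} of $G$; the group is then locally bounded, since $\{\ell<1\}$ is coarsely bounded. We denote by $\ell_M$ a maximal length function on $\Homeo_0(M)$, as provided by \cite{MR}.

Our first theorem answers both questions positively.

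\begin{theo}\label{t:high}
Let $M$ be a closed connected PL manifold of dimension at least three. Then:
\begin{enumerate}
\item[(a)] The restriction of $\ell_M$ to $\Homeo_0(M,\mu)$ is maximal.
\item[(b)] The inclusion $\Homeo_0(M,\mu)\to\Homeo_0(M)$ is a quasi-isometry.
\end{enumerate}
\end{theo}

Smooth manifolds are PL, so they are covered. No hypothesis is made on orientability or on the fundamental group.

\subsection{Surfaces}

In dimension two, both answers are negative. We give $\R^{\N}$ the product topology.

\begin{theo}\label{t:surf}
Let $\Sigma$ be a closed connected orientable surface. There is an injective continuous homomorphism
\[\Phi:\R^{\N}\to\Homeo_0(\Sigma,\mu)\]
such that, for $E\subset\R^\N$, the set $\Phi(E)$ is coarsely bounded if and only if every coordinate is bounded on $E$. In particular, $\Homeo_0(\Sigma,\mu)$ is not locally bounded and has no quasi-isometry type.
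\end{theo}

The last sentence follows from the rest, because each neighborhood of $0$ in $\R^\N$ contains a coordinate axis.

The group $\Homeo_0(\mathbb S^n)$ is coarsely bounded, see \cite{MR}, and $\Homeo_0(\mathbb S^1,\mu)$ is compact. The two theorems therefore yield the following.

\begin{corol}
The group $\Homeo_0(\mathbb S^n,\mu)$, $n\ge1$, is coarsely bounded if and only if $n\ne2$. Thus, for $n\neq2$, all its continuous isometric actions on metric spaces have bounded orbits.
\end{corol}

\begin{remark}
We do not settle Questions \ref{q:type} and \ref{q:incl} for non-orientable surfaces, nor for manifolds which admit no PL structure.
\end{remark}

\subsection{Cells and links}\label{s:tools}

We now describe what goes into the proofs.

\subsubsection*{Reduction to cells}

Let $n=\dim M$. A {\bf cell} is a continuous surjection $\pi:X\to M$, where $X$ is a closed $n$-ball, such that $\pi$ is injective on $\inte X$ and $\pi(\inte X)\cap\pi(\partial X)=\emptyset$. A homeomorphism of $X$ which fixes $\partial X$ pointwise descends to $M$. The maps obtained in this way form a subgroup of $\Homeo_0(M)$, by the Alexander trick. We call it the {\bf cell group} of $\pi$.

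The core of the paper is the next result, which holds in every dimension. It says that any difference between the geometries of the two groups must already be visible inside a cell.

\begin{theo}\label{t:cells}
Let $M$ be a closed connected PL manifold of dimension at least two.
\begin{enumerate}
\item[(a)] Let $\ell$ be a length function on $\Homeo_0(M,\mu)$ which is bounded on $\Gamma\cap\Homeo_0(M,\mu)$ for each cell group $\Gamma$. Then $\ell\le C\ell_M+C$ for some $C$.
\item[(b)] Every element of $\Homeo_0(M)$ lies within a uniformly bounded $\ell_M$-distance of $\Homeo_0(M,\mu)$.
\end{enumerate}
\end{theo}

In dimension at least three, the hypothesis of (a) always holds. Indeed, we show in Proposition \ref{p:four} that a measure-preserving homeomorphism of the cube is a product of four such maps, supported in two fixed smaller boxes.

\subsubsection*{Hofer's metric}

On a surface, we prove that the Hamiltonian diffeomorphisms in a coarsely bounded set stay at bounded Hofer distance from those supported in any given disc, however small. Differences of link spectral invariants bound this distance from below. Since a link may contain an arbitrarily small circle, these invariants detect twists at every scale, and a nested sequence of twists gives the map $\Phi$.

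\subsection{Relationship with previous work}

The closest result is the theorem of Mann and Rosendal \cite{MR}, which we use. Rosendal's theory has since been applied to diffeomorphisms and to absolutely continuous homeomorphisms of one-manifolds \cite{Cohen,Herndon}, to big mapping class groups \cite{MRafi}, and to the dynamics of torus homeomorphisms \cite{HLR}. For $\Homeo_0(M,\mu)$, the results known to us are lower bounds. They come from Fathi's mass flow homomorphism \cite{Fathi} and from continuous quasimorphisms, such as those of \cite{GG,EPP,CGHMSS}. Theorem \ref{t:high} gives an upper bound for all length functions at once.

Fathi \cite{Fathi} factored measure-preserving homeomorphisms of a ball of dimension at least three into maps supported in balls of smaller measure. We borrow from his argument the use of the Oxtoby--Ulam theorem, together with the fact that arcs do not separate. His balls depend on the map and may have large diameter, so his result does not give coarse boundedness. Le Roux \cite{LeRoux} related factorizations of this kind in dimension two to the simplicity of the group of the disc, which was disproved in \cite{CGHS0}.

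The proof of Theorem \ref{t:surf} uses the link spectral invariants of Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMSS}; see also Polterovich and Shelukhin \cite{PS}. From Cristofaro-Gardiner, Humili\`ere and Seyfaddini \cite{CGHS} we take Lemma \ref{l:hofer} below, and the device of detecting nested twists by a triangular system of spectral invariants. On the sphere, the failure of local boundedness can also be read off quickly from the continuous quasimorphisms of \cite{CGHMSS}. The argument given here needs no quasimorphism and works in every genus.

\section{Preliminaries}

Here we collect the facts which we need about coarse geometry, measures and Hofer's metric. Throughout the paper we abbreviate
\[\cH:=\Homeo_0(M),\qquad \cG:=\Homeo_0(M,\mu).\]
We write $h\nu$ for the push-forward of a measure $\nu$ by $h$. If $X$ is a closed $n$-ball, then $\cH(X)$ is the group of homeomorphisms of $X$ which fix $\partial X$ pointwise. When $X$ lies in an $n$-manifold, we extend these maps by the identity.

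\subsection{Coarse geometry}

\begin{theo}[Mann--Rosendal {\cite[Sec.\ 2]{MR}}]\label{t:MR}
The group $\cH$ has a maximal length function $\ell_M$. For each finite open cover of $M$ there is a constant $C$ such that every $h\in\cH$ is a product of at most $C\ell_M(h)+C$ homeomorphisms, each supported in a member of the cover.
\end{theo}

\begin{prop}[Rosendal {\cite[Ch.\ 2]{R22}}]\label{p:Ros}
A subset $A$ of a connected Polish group is coarsely bounded if and only if, for each neighborhood $V$ of the identity, there is an integer $k$ with $A\subset V^k$.
\end{prop}

For a general Polish group the condition reads $A\subset(FV)^k$, with $F$ finite. In a connected group, $F$ is contained in a power of $V$.

\subsection{Good measures}

A finite Borel measure on a compact manifold is {\bf good} if it has no atoms, is positive on non-empty open sets, and vanishes on the boundary.

\begin{theo}[Oxtoby--Ulam \cite{OU}; see {\cite[Sec.\ 3]{Fathi}}]\label{t:OU}
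Let $\nu,\nu'$ be good measures with the same total mass on a compact connected manifold. There is a homeomorphism $h$, fixing the boundary pointwise, such that $h\nu=\nu'$.
\end{theo}

The next two lemmas are standard, and we include the short proofs.

\begin{lemma}\label{l:close}
Let $\nu_j,\nu$ be good probability measures on a closed ball $X$, with $\nu_j\to\nu$ weakly. There exist $u_j\in\cH(X)$ such that $u_j\nu_j=\nu$ and $u_j\to\id$.
\end{lemma}

\begin{proof}
We may take $X=[0,1]^n$. Fix $\eps>0$. Cut $X$ into a grid of boxes of diameter less than $\eps$, by hyperplanes which are null for $\nu$ and for all the $\nu_j$. Number the boxes $b_1,\dots,b_p$ so that consecutive ones share a facet, and put
\[x_i:=\sum_{l\le i}\big(\nu_j(b_l)-\nu(b_l)\big).\]
These numbers tend to $0$ as $j\to\infty$.

By Theorem \ref{t:OU} in the box $b_i\cup b_{i+1}$, we can move the signed mass $x_i$ from $b_i$ to $b_{i+1}$ while keeping their common facet null. We do this for all odd $i$ at once, and then for all even $i$. For large $j$ all masses remain positive, and at the end $b_l$ has mass $\nu(b_l)$. One more application of Theorem \ref{t:OU}, in each $b_l$, produces $\nu$. The composite moves points by less than $5\eps$. Since $\eps$ is arbitrary, the lemma follows.
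\end{proof}

\begin{lemma}\label{l:null}
Let $\nu$ be a good measure on a closed ball $X$, and let $Z\subset X$ be closed and nowhere dense. Then the set of $u\in\cH(X)$ with $\nu(u(Z))=0$ is dense.
\end{lemma}

\begin{proof}
For $\eps>0$, the set of $u$ with $\nu(u(Z))<\eps$ is open, by outer regularity. By Baire's theorem, it suffices to show that it is dense. Given $u$, cut $X=[0,1]^n$ into small boxes with null boundaries. Each box $b$ contains a ball which misses $u(Z)$, and some element of $\cH(b)$ expands this ball over all but an arbitrarily small part of the mass of $b$. Composing $u$ with these maps gives the desired approximation.
\end{proof}

\subsection{Hofer's metric and link spectral invariants}\label{s:symp}

Let $(\Sigma,\omega)$ be a closed connected surface with an area form of total area $1$. We denote by $\varphi^t_H$ the flow of a Hamiltonian $H\in C^\infty([0,1]\times\Sigma)$, and we set
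\[\|H\|:=\int_0^1(\max H_t-\min H_t)\,dt.\]
Let $\Symp_0$ be the identity component of the group of area-preserving diffeomorphisms, and let $\Ham$ be the normal subgroup of Hamiltonian diffeomorphisms. For $\varphi,\psi\in\Symp_0$ with $\varphi^{-1}\psi\in\Ham$, the {\bf Hofer distance} is
\[\dH(\varphi,\psi):=\inf\{\|H\|:\varphi^1_H=\varphi^{-1}\psi\}.\]
It is invariant under left and right multiplication by $\Symp_0$. An {\bf open disc} will mean the interior of a smoothly embedded closed disc. For an open disc $B$, we let $\Ham(B)$ be the group of time-one maps of Hamiltonians compactly supported in $B$.

We will use the following classical facts.
\begin{enumerate}
\item[(i)] $\Symp_0$ is $C^0$-dense in $\Homeo_0(\Sigma,\omega)$; see \cite{Oh}. In particular, the latter group is connected.
\item[(ii)] The flux homomorphism $\Symp_0\to H^1(\Sigma;\R)/\Lambda$ has kernel $\Ham$, and the subgroup $\Lambda$ is discrete \cite{MS}. The flux is $C^0$-continuous, being dual to the mass flow \cite{Fathi}.
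\item[(iii)] $\dH$ is continuous on $\Ham$ for the $C^\infty$ topology. This follows from a Weinstein chart and the discreteness of $\Lambda$; see \cite{MS}.
\item[(iv)] $\pi_1(\Ham)$ is $\mathbb Z/2$ for the sphere and is trivial otherwise \cite{Pol}.
\end{enumerate}

The following lemma compares the $C^0$ and Hofer topologies. It is \cite[Lemma 3.11]{CGHS}, where it is stated for the sphere. It holds on every closed surface, and is used in that form in the proof of \cite[Prop.\ 3.3]{CGHMSS}.

\begin{lemma}\label{l:hofer}
For every open disc $B$ there is a $C^0$-neighborhood $U$ of the identity such that each element of $U\cap\Ham$ is at Hofer distance at most $1$ from an element of $\Ham(B)$.
\end{lemma}

By a {\bf link} we mean a union $L=L_1\cup\dots\cup L_k$ of disjoint smooth circles such that the components of $\Sigma\setminus L$ have planar closures and equal areas. These are the monotone links of \cite{CGHMSS} with parameter zero.

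\begin{theo}[{\cite[Thm.\ 1.13]{CGHMSS}}]\label{t:link}
To each link $L$ is associated a function $c_L:C^\infty([0,1]\times\Sigma)\to\R$ with the following properties.
\begin{enumerate}
\item Hofer Lipschitz:
\[\int_0^1\min(H_t-K_t)\,dt\le c_L(H)-c_L(K)\le\int_0^1\max(H_t-K_t)\,dt.\]
\item Homotopy invariance: if $H$ and $K$ have mean zero at all times and define the same element of the universal cover of $\Ham$, then $c_L(H)=c_L(K)$.
\item Lagrangian control: if $H$ is equal to a constant $a_i$ on $[0,1]\times L_i$ for each $i$, then $c_L(H)=\frac1k\sum_i a_i$.
\end{enumerate}
\end{theo}

\section{Measure-preserving homeomorphisms of the cube}\label{s:cube}

The purpose of this section is to verify the hypothesis of Theorem \ref{t:cells}(a) when $n\ge3$.

Let $Q=[0,1]^n$, with Lebesgue measure $\lambda$, and write $Q[a,b]:=[a,b]\times[0,1]^{n-1}$. For a box $R\subset Q$, let $\cG(R)$ be the subgroup of $\cH(R)$ which preserves $\lambda$.

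\subsection{Avoiding a compact set}

Fix $0<a<b\le1$, and put $A:=Q[0,a]$. Let $K\subset Q[0,b]$ be a compact set disjoint from $A\cap\partial Q$. For small $\eps$, the points of $\inte Q$ at distance less than $\eps$ from $A\cap\partial Q$ form a connected subset of $\inte Q[0,b]\setminus K$. We call the component of $\inte Q[0,b]\setminus K$ which contains them the {\bf outer component}.

\begin{lemma}\label{l:avoid}
If the outer component has measure greater than $a$, then there exists $g\in\cG(Q[0,b])$ such that $g(A)\cap K=\emptyset$.
\end{lemma}

\begin{proof}
Let $W$ be the outer component. We first move $A$ off $K$ without regard to the measure. Choose a continuous function $w:[0,1]^{n-1}\to(0,a]$, equal to $a$ on the boundary, such that the region $\{(x,y):x\le w(y)\}$ lies within $\eps$ of $A\cap\partial Q$. Let $h_0\in\cH(Q[0,b])$ be the map which preserves each segment $[0,b]\times\{y\}$, sends $(a,y)$ to $(w(y),y)$, and is affine on both sides of this point. Then $h_0(A)$ misses $K$, has measure at most $a$, and has its interior in $W$.

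Next we inflate $h_0(A)$ inside $W$. Choose a smooth function $0\le\chi<1$, compactly supported in $W$, with $\int\chi>a$. Choose a smooth function $\beta\ge0$, compactly supported in $\inte h_0(A)$, with $\int\beta=\int\chi$. Since $W$ is connected, Moser's argument \cite{Moser} gives a smooth isotopy $\phi_t$, compactly supported in $W$, with
\[\phi_0=\id,\qquad \phi_1^*\lambda=(1-\chi+\beta)\lambda.\]
Thus $\lambda(\phi_1h_0(A))>a$. For some $t$, the map $h:=\phi_th_0$ satisfies $\lambda(h(A))=a$, and $h(A)$ still misses $K$.

The image under $h$ of the wall $\{x=a\}$ is null, since it is a diffeomorphic image of the graph of $w$. Hence $h^{-1}\lambda$ restricts to good measures on $A$ and on $Q[a,b]$, with masses $a$ and $b-a$. By Theorem \ref{t:OU}, there is $u\in\cH(A)\,\cH(Q[a,b])$ with $u\lambda=h^{-1}\lambda$. The map $g:=hu$ is as required.
\end{proof}

\subsection{A factorization with four terms}

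\begin{prop}\label{p:four}
Let $n\ge3$. Every $f\in\cG(Q)$ can be written as $f=g_1g_2g_3g_4$, where $g_1,g_3\in\cG(Q[0,\frac34])$ and $g_2,g_4\in\cG(Q[\frac14,1])$.
\end{prop}

\begin{proof}
Put $A:=Q[0,\frac14]$ and $A':=Q[\frac34,1]$. We will use $g_1$ and $g_2$ to separate $f(A)$ from $A'$.

\medskip
\noindent{\em Step 1. Gathering room.}
The set $Y:=\inte Q\setminus f(A)$ is open and connected, and its measure is $\frac34$. It contains all interior points close to $A'\cap\partial Q$, because $f$ fixes $\partial Q$. The set $Y\cap\{x>\frac13\}$ has measure at least $\frac34-\frac13>\frac14$. We can therefore choose finitely many of its components $W_1,\dots,W_p$, of total measure greater than $\frac14$, such that $W_1$ contains the interior points close to $A'\cap\partial Q$. Let $\tau\subset Y$ be a finite connected polygonal graph which meets every $W_i$.

Since $n\ge3$, the set $\inte Q[0,\frac13]\setminus\tau$ is connected. This is the only place where the dimension is used. The measure of this set is $\frac13>\frac14$, so Lemma \ref{l:avoid} gives $g_1\in\cG(Q[0,\frac13])$ with $g_1(A)\cap\tau=\emptyset$. Set $f_1:=g_1^{-1}f$. The map $g_1$ is the identity on each $W_i$. Hence
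\[g_1^{-1}(\tau)\cup W_1\cup\dots\cup W_p\]
is a connected subset of $\inte Q[\frac14,1]\setminus f_1(A)$.

\medskip
\noindent{\em Step 2. Separation.}
We apply Lemma \ref{l:avoid}, reflected by $x\mapsto1-x$, to the boxes $A'\subset Q[\frac14,1]$ and the compact set $f_1(A)\cap Q[\frac14,1]$. By Step 1, the outer component has measure greater than $\frac14$. We obtain $g_2\in\cG(Q[\frac14,1])$ with $g_2(A')\cap f_1(A)=\emptyset$. Thus $f_2:=g_2^{-1}f_1$ sends $A$ into $Q[0,c]$ for some $c\in(\frac14,\frac34)$.

\medskip
\noindent{\em Step 3. The last two factors.}
Let $\sigma:Q\to Q[0,\frac34]$ be a homeomorphism which is the identity on $Q[0,c]$. The map $h:=\sigma f_2\sigma^{-1}$ belongs to $\cH(Q[0,\frac34])$ and agrees with $f_2$ on $A$. So $h^{-1}\lambda$ coincides with $\lambda$ on $A$, and restricts to a good measure of mass $\frac12$ on $Q[\frac14,\frac34]$. Theorem \ref{t:OU} gives $u\in\cH(Q[\frac14,\frac34])$ such that $g_3:=hu$ preserves $\lambda$. As $g_3=f_2$ on $A$, the map $g_4:=g_3^{-1}f_2$ lies in $\cG(Q[\frac14,1])$.
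\end{proof}

\begin{corol}\label{c:cell}
Suppose that $\dim M\ge3$. Then $\Gamma\cap\cG$ is coarsely bounded in $\cG$, for every cell group $\Gamma$.
\end{corol}

\begin{proof}
After an affine change of coordinates, Proposition \ref{p:four} applies to any box and any coordinate direction. Applying it $m$ times in each direction, we write every element of $\cG(Q)$ as a product of $4^{nm}$ elements supported in cubes of side $(3/4)^m$. Given a length function on $\cG(Q)$, we can choose $m$ so that all these factors have length at most $1$. So every length function on $\cG(Q)$ is bounded.

Now let $\Gamma$ be the cell group of $\pi:X\to M$. The pull-back of $\mu$ to $\inte X$, extended by zero, is a good measure on $X$. By Theorem \ref{t:OU}, its stabilizer in $\cH(X)$ is isomorphic to $\cG(Q)$ as a topological group. This stabilizer maps onto $\Gamma\cap\cG$ by a continuous homomorphism, and the corollary follows.
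\end{proof}

\section{The quasi-isometry type of $\Homeo_0(M,\mu)$}

We now prove Theorem \ref{t:cells} and deduce Theorem \ref{t:high}. In this section $n\ge2$.

\subsection{Outline of the argument}

Let $f\in\cG$, and write $f=h_N\cdots h_1$ with the $h_i$ supported in small balls. We have no control on the measures $\nu_i=h_i\cdots h_1\mu$. However, $h_i$ belongs to a cell group, and inside this group we can send both $\nu_{i-1}$ and $\nu_i$ back to $\mu$. Doing so replaces $h_i$ by a measure-preserving element of the cell group, which has bounded length by hypothesis.

The cell changes from one factor to the next, so we must compare two ways of sending the same measure to $\mu$. Proposition \ref{p:change} bounds the cost of this comparison uniformly in the measure. Compactness gives such a bound as long as the mass is not too unevenly distributed. We remove this restriction by passing through a third cell.

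\subsection{Trees and cells}

A PL manifold carries a good probability measure which is a multiple of Lebesgue measure on each top-dimensional simplex of a triangulation. After transporting the PL structure by Theorem \ref{t:OU}, we may assume that $\mu$ is this measure. Subdividing, we obtain a PL triangulation $\cT$ so fine that
\begin{equation}\label{e:fine}
\ell_M\le1\quad\text{on }\cH(\St(v))
\end{equation}
for every vertex $v$. Here $\St(v)$ is the closed star of $v$, which is a PL ball.

Cone each $n$-simplex of $\cT$ from its barycenter. We call the resulting $n$-simplices {\bf chambers}, and we let $p$ be their number. Let $Z$ be the union of their boundaries. A good probability measure $\nu$ on $M$ is {\bf admissible} if $\nu(Z)=0$. The measure $\mu$ is admissible.

Let $D$ be the graph whose vertices are the chambers and whose edges are their facets. For an edge $e$, the union $\beta_e$ of the two chambers which it joins is a closed ball. The mass of a subgraph will mean the mass of the union of its chambers.

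Let $T$ be a spanning tree of $D$. We glue copies of the chambers along the facets in $T$, one at a time. At each stage a simplex is attached to a PL ball along one boundary facet, so the result is a PL ball $X_T$. Its interior consists of the open chambers and the open facets in $T$. Hence $X_T\to M$ is a cell, and we denote its cell group by $\Gamma_T$. This group contains $\cH(\beta_e)$ for each $e\in T$, and $\cH(\tau)$ for each chamber $\tau$.

\begin{lemma}\label{l:transport}
Let $S\subset D$ be a forest containing every vertex. Let $\nu,\nu'$ be admissible measures which give the same mass to each component of $S$. Then $\nu'=h\nu$, where $h$ is a product of at most $3p$ elements of the groups $\cH(\beta_e)$, $e\in S$, and $\cH(\tau)$, $\tau$ a chamber.
\end{lemma}

\begin{proof}
Choose a root in each component of $S$. Take $\delta>0$ smaller than the mass of any chamber, for both $\nu$ and $\nu'$. We treat the chambers other than the roots in turn, going from the leaves toward the roots. If $e$ joins $\tau$ to its parent, then Theorem \ref{t:OU} in $\beta_e$ allows us to leave mass exactly $\delta$ on $\tau$ while keeping the measure admissible. This takes fewer than $p$ steps.

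We apply this procedure to $\nu$ and to $\nu'$. The two resulting measures give the same mass to every chamber. By Theorem \ref{t:OU}, they differ by a product of $p$ elements of the groups $\cH(\tau)$.
\end{proof}

We call an edge of $D$ {\bf outer} if it is an $(n-1)$-simplex of $\cT$. Every chamber has exactly one outer edge. For each $n$-simplex of $\cT$, fix once and for all a subtree of $D$ whose vertices are the $n+1$ chambers of that simplex. A spanning tree of $D$ is {\bf standard} if it consists of these fixed subtrees together with some outer edges. Standard trees correspond to spanning trees of the dual graph of $\cT$.

For each vertex $v$ of $\cT$, choose a standard tree $T_v$ in which the chambers of $\St(v)$ span a subtree. This is possible because the $n$-simplices of $\St(v)$ are connected through their facets. Starting from the ball $\St(v)$, and attaching the remaining chambers one at a time along the edges of $T_v$, we get another cell $X_v\to M$. Its cell group $\Gamma_v$ contains $\cH(\St(v))$, as well as all the groups $\cH(\tau)$ and $\cH(\beta_e)$, $e\in T_v$. Lemma \ref{l:transport} therefore gives:
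\begin{equation}\label{e:normalize}
\text{for every admissible }\nu\text{ there is }s\in\Gamma_v\cap\Gamma_{T_v}\text{ with }s\nu=\mu.
\end{equation}

The boundaries of $X_T$ and $X_v$ are mapped into $Z$, so admissible measures pull back to good probability measures on these balls. If $\nu_j\to\nu$ weakly and all these measures are admissible, then the pull-backs also converge weakly. Indeed, they converge on functions compactly supported in the interior, and the limit gives the interior full mass. So Lemma \ref{l:close} shows that, when $\Gamma$ is one of the groups $\Gamma_T$ or $\Gamma_v$,
\begin{equation}\label{e:small}
\text{there are }u_j\in\Gamma\text{ with }u_j\nu_j=\nu\text{ and }u_j\to\id.
\end{equation}

\subsection{Changing the tree}

Fix a length function $\ell$ on $\cG$ as in Theorem \ref{t:cells}(a). Let $K$ be a bound for $\ell$ on the finitely many groups $\Gamma_T\cap\cG$ and $\Gamma_v\cap\cG$. For spanning trees $T,T'$ of $D$ and an admissible measure $\nu$, define
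\[\Delta_{T,T'}(\nu):=\sup\{\ell(s's^{-1}) : s\in\Gamma_T,\ s'\in\Gamma_{T'},\ s\nu=s'\nu=\mu\}.\]
Such $s$ and $s'$ exist, by Lemma \ref{l:transport}.

\begin{lemma}\label{l:delta}
The number $\Delta_{T,T'}(\nu)$ is finite, is symmetric in $T,T'$, and has the following properties, in which all measures are admissible.
\begin{enumerate}
\item Triangle inequality: $\Delta_{T,T'}\le\Delta_{T,T''}+\Delta_{T'',T'}$.
\item Invariance: $\Delta_{T,T'}(\nu)$ depends only on the masses of the components of $T\cap T'$.
\item Semicontinuity: if $\nu_j\to\nu$ weakly, then $\limsup_j\Delta_{T,T'}(\nu_j)\le\Delta_{T,T'}(\nu)+2K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two choices of $s$ differ by left multiplication by an element of $\Gamma_T\cap\cG$, and similarly for $s'$. So any one choice satisfies
\begin{equation}\label{e:onechoice}
\Delta_{T,T'}(\nu)\le\ell(s's^{-1})+2K,
\end{equation}
which gives finiteness. Symmetry and the Triangle inequality follow from the corresponding properties of $\ell$.

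If $\nu,\nu'$ give the same masses to the components of $T\cap T'$, then $\nu=h\nu'$ for some $h\in\Gamma_T\cap\Gamma_{T'}$, by Lemma \ref{l:transport}. Replacing $(s,s')$ by $(sh,s'h)$ does not change $s's^{-1}$. This proves Invariance.

For Semicontinuity, choose $s,s'$ for $\nu$, and choose $u_j\in\Gamma_T$ and $u'_j\in\Gamma_{T'}$ as in \eqref{e:small}. Both $su_j$ and $s'u'_j$ send $\nu_j$ to $\mu$, and $s'u_j'(su_j)^{-1}$ converges to $s's^{-1}$ in $\cG$. We conclude by \eqref{e:onechoice} and the continuity of $\ell$.
\end{proof}

\begin{prop}\label{p:change}
There is a constant $K'$ such that $\Delta_{T,T'}(\nu)\le K'$ for all standard trees $T,T'$ and all admissible measures $\nu$.
\end{prop}

\begin{proof}
We say that two spanning trees are {\bf adjacent} if one is obtained from the other by exchanging a single edge. Their intersection then has two components.

\medskip
\noindent{\em Step 1. Balanced measures.}
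Let $T,T'$ be adjacent spanning trees, not necessarily standard, and let $C_1,C_2$ be the components of $T\cap T'$. We claim that $\Delta_{T,T'}$ is bounded on the set of admissible measures with $\nu(C_1),\nu(C_2)\ge\frac14$. By Invariance, it suffices to consider the measures
\[\nu_t:=t\,\frac{\mu|_{C_1}}{\mu(C_1)}+(1-t)\,\frac{\mu|_{C_2}}{\mu(C_2)},\qquad \tfrac14\le t\le\tfrac34.\]
The claim follows from Semicontinuity and the compactness of $[\frac14,\frac34]$.

\medskip
\noindent{\em Step 2. Adjacent standard trees.}
Now let $T,T'$ be adjacent and standard, and let $\nu$ be any admissible measure. Let $e\in T$ and $e'\in T'$ be the exchanged edges, which are outer. Number the components of $T\cap T'$ so that $\nu(C_2)\ge\frac12$.

The graph $T\cup T'$ has a unique cycle, and this cycle passes through $e$ and $e'$. The endpoints of $e$ and $e'$ in $C_2$ are distinct, because a chamber has only one outer edge. So the cycle contains an edge $e''$ of $C_2$. Removing $e''$ splits $C_2$ into a part $P$ which contains the endpoint of $e$, and a part $P'$ which contains the endpoint of $e'$. By Invariance, we may redistribute the mass of $C_2$ without changing $\Delta_{T,T'}(\nu)$. Thus we may assume that
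\[\nu(P)=\nu(P')\ge\tfrac14.\]

Let $T''$ be the spanning tree obtained from $T\cup T'$ by removing $e''$. It is adjacent to both $T$ and $T'$. The components of $T\cap T''$ have vertex sets $C_1\cup P$ and $P'$, and those of $T'\cap T''$ have vertex sets $C_1\cup P'$ and $P$. All four have mass at least $\frac14$. Hence Step 1 bounds $\Delta_{T,T''}(\nu)$ and $\Delta_{T'',T'}(\nu)$. There are finitely many possibilities for $T''$, so the Triangle inequality bounds $\Delta_{T,T'}(\nu)$ independently of $\nu$.

\medskip
\noindent{\em Step 3. The general case.}
Any two spanning trees of the dual graph of $\cT$ are related by a sequence of exchanges of one edge. So any two standard trees are joined by a chain of adjacent standard trees. The proposition now follows from Step 2, the Triangle inequality and the bound $\Delta_{T,T}\le K$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:cells} and \ref{t:high}}

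\begin{proof}[Proof of Theorem \ref{t:cells}]
We start with factorizations along which the measure stays admissible.

\begin{claim}\label{cl:word}
Let $f=h_N\cdots h_1\in\cG$, where $h_i\in\Gamma_{v_i}$. If all the measures $\nu_i:=h_i\cdots h_1\mu$ are admissible, then $\ell(f)\le N(K+K')$.
\end{claim}

\begin{proof}
By \eqref{e:normalize}, there are $s_i,s_i'\in\Gamma_{v_i}\cap\Gamma_{T_{v_i}}$ with $s_i\nu_{i-1}=s'_i\nu_i=\mu$. Since $\nu_0=\nu_N=\mu$, we may take $s_1=s'_N=\id$. Then
\[f=(s'_Nh_Ns_N^{-1})\,(s_N{s'_{N-1}}^{-1})\,(s'_{N-1}h_{N-1}s_{N-1}^{-1})\cdots(s_2{s'_1}^{-1})\,(s'_1h_1s_1^{-1}).\]
The factor $s'_ih_is_i^{-1}$ lies in $\Gamma_{v_i}\cap\cG$, so it has length at most $K$. The factor $s_{i+1}{s'_i}^{-1}$ has length at most $\Delta_{T_{v_i},T_{v_{i+1}}}(\nu_i)\le K'$.
\end{proof}

Next we show that admissibility can be achieved by a perturbation. Let $f\in\cH$. Theorem \ref{t:MR}, applied to the cover by open stars, gives
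\[f=h_N\cdots h_1,\qquad h_i\in\cH(\St(v_i)),\qquad N\le C\ell_M(f)+C.\]
If $\nu$ is admissible, then $h_i\nu$ vanishes on $Z\setminus\inte\St(v_i)$. In particular, it restricts to a good measure on $\St(v_i)$. By Lemma \ref{l:null}, there are elements $u\in\cH(\St(v_i))$, arbitrarily close to the identity, such that $u^{-1}h_i\nu$ is admissible. By induction on $i$, we find sequences $h_{i,j}\to h_i$ in $\cH(\St(v_i))$ such that every measure $h_{i,j}\cdots h_{1,j}\mu$ is admissible. The maps $f_j:=h_{N,j}\cdots h_{1,j}$ converge to $f$.

\medskip
\noindent{\em Proof of (a).}
Suppose that $f\in\cG$. Then $f_j\mu\to\mu$ weakly. Fix a vertex $v$. By \eqref{e:small}, there are $u_j\in\Gamma_v$ with $u_j\to\id$ and $u_jf_j\in\cG$. Claim \ref{cl:word} applies to $u_jf_j$, which has $N+1$ factors. Letting $j\to\infty$, we obtain
\[\ell(f)\le(N+1)(K+K')\le(C\ell_M(f)+C+1)(K+K').\]

\noindent{\em Proof of (b).}
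For a general $f\in\cH$, choose $j$ with $\ell_M(f_jf^{-1})\le1$. Lemma \ref{l:transport}, applied to a spanning tree, gives a product $s$ of at most $3p$ factors such that $g:=sf_j$ lies in $\cG$. Each factor is supported in a chamber or in a ball $\beta_e$. Two adjacent chambers share a vertex of $\cT$, so each factor is supported in a closed star of $\cT$. By \eqref{e:fine}, we have $\ell_M(gf^{-1})\le3p+1$. In other words, $f^{-1}$ is at distance at most $3p+1$ from $g^{-1}\in\cG$. As $f$ is arbitrary, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
By Corollary \ref{c:cell}, every length function on $\cG$ satisfies the hypothesis of Theorem \ref{t:cells}(a). Hence $\ell_M|_{\cG}$ is maximal. For this length function the inclusion is isometric, and by Theorem \ref{t:cells}(b) its image is at bounded distance from every point.
\end{proof}

\section{The failure of local boundedness on surfaces}

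It remains to prove Theorem \ref{t:surf}. By Theorem \ref{t:OU}, we may assume that $\mu$ is the measure of an area form $\omega$ on $M=\Sigma$. We use the notation and the facts (i)--(iv) of Section \ref{s:symp}.

\subsection{Coarsely bounded sets and Hofer's metric}

\begin{prop}\label{p:disc}
For every open disc $B\subset\Sigma$ there is an open neighborhood $V$ of the identity in $\cG$ such that, for every $k$,
\[\sup\{\dH(\varphi,\Ham(B)):\varphi\in V^k\cap\Ham\}<\infty.\]
\end{prop}

\begin{proof}
Lemma \ref{l:hofer} applies only to Hamiltonian maps, whereas the elements of $V$ may have non-zero flux. We will correct the flux by maps supported away from $B$.

Choose closed one-forms $\alpha_1,\dots,\alpha_{2g}$ which vanish on $B$ and represent a basis of $H^1(\Sigma;\R)$. For $a\in\R^{2g}$, let $\sigma(a)$ be the time-one map of the vector field $\omega$-dual to $\sum a_i\alpha_i$. Its flux is the class of $\sum a_i\alpha_i$. It is the identity on $B$, so it commutes with $\Ham(B)$.

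Let $U$ be given by Lemma \ref{l:hofer}. By (ii), there is an open neighborhood $V$ of the identity in $\cG$ such that every $v\in V\cap\Symp_0$ can be written as
\[v=\sigma(a)u,\qquad |a|\le1,\quad u\in U\cap\Ham.\]

Let $\varphi=v_1\cdots v_k$ be Hamiltonian, with $v_i\in V$. By (i), we may perturb $v_1,\dots,v_{k-1}$ so that they lie in $V\cap\Symp_0$, and change $v_k$ so that the product is still $\varphi$. If the perturbation is small, then $v_k$ also lies in $V\cap\Symp_0$. Write $v_i=\sigma(a_i)u_i$ as above, and choose $\psi_i\in\Ham(B)$ with $\dH(u_i,\psi_i)\le1$. Put
\[\sigma:=\sigma(a_1)\cdots\sigma(a_k),\qquad\psi:=\psi_1\cdots\psi_k\in\Ham(B).\]
We have $\sigma(a_1)\psi_1\cdots\sigma(a_k)\psi_k=\sigma\psi$. Replacing the $u_i$ by the $\psi_i$ one at a time, and using the invariance of $\dH$, we get $\dH(\varphi,\sigma\psi)\le k$. In particular $\sigma\in\Ham$, and
\[\dH(\varphi,\psi)\le k+\dH(\sigma,\id).\]
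The products $\sigma(a_1)\cdots\sigma(a_k)$ with $|a_i|\le1$ and with zero flux form a $C^\infty$-compact subset of $\Ham$. By (iii), the last term is bounded in terms of $k$.
\end{proof}

\subsection{A nested family of twists}

We first observe that, for every $s\ge3$, there is a link whose complement has a disc of area $\frac1s$ among its components. Indeed, if $\Sigma$ has genus $g$, then we can cut it along $g+1$ circles into two planar pieces, of areas $\frac1s$ and $\frac{s-1}{s}$. We then add the boundaries of $s-2$ disjoint closed discs of area $\frac1s$ in the interior of the second piece. Area-preserving diffeomorphisms act transitively on closed discs of a given area. So one of these discs can be placed inside any open disc of area greater than $\frac1s$.

Fix a link $L^0$ and an open disc $B_0$ disjoint from it. For $j\ge1$, we choose the following objects by induction:
\begin{itemize}
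\item a link $L^j$, with $k_j$ components, one of which bounds a closed disc $D_j\subset B_{j-1}$ whose interior is disjoint from $L^j$;
\item a smooth function $H_j:\Sigma\to[0,1]$, equal to $1$ on $\partial D_j$, and supported in a thin annulus in $B_{j-1}$ which meets no other component of $L^j$;
\item an open disc $B_j$ of diameter less than $1/j$, whose closure lies in $\inte D_j\setminus\supp H_j$.
\end{itemize}

The supports of the $H_j$ are disjoint, and those with $j>m$ lie in $B_m$. Hence, for $t=(t_1,t_2,\dots)\in\R^\N$, the limit
\[\Phi(t):=\lim_{m\to\infty}\varphi^{t_1}_{H_1}\cdots\varphi^{t_m}_{H_m}\]
exists in $\cG$, uniformly in $t$. This defines a continuous homomorphism $\Phi:\R^\N\to\cG$.

We will recover the coordinates of $t$ from the differences
\[\eta_j:=c_{L^j}-c_{L^0}.\]

\begin{lemma}\label{l:eta}
There is a constant $c$ such that the following properties hold for all $j\ge1$.
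\begin{enumerate}
\item $|\eta_j(H)-\eta_j(F)|\le\dH(\varphi^1_H,\varphi^1_F)+c$ for all Hamiltonians $H,F$.
\item $\eta_j(F)=0$ if $F$ is supported in $B_j$.
\item For $m\ge j$ and $t\in\R^\N$,
\[\Big|\,\eta_j\Big(\sum_{i\le m}t_iH_i\Big)-\frac{t_j}{k_j}\,\Big|\le\sum_{i<j}|t_i|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting the Hofer Lipschitz inequalities for $L^j$ and $L^0$ gives
\begin{equation}\label{e:lip}
|\eta_j(H)-\eta_j(F)|\le\|H-F\|.
\end{equation}
In particular, $\eta_j$ does not change when a function of time is added to the Hamiltonian. By Homotopy invariance, it is defined on the universal cover of $\Ham$.

Let $P$ be any Hamiltonian with $\varphi^1_H=\varphi^1_F\varphi^1_P$. By (iv), the path $\varphi^t_H$ is homotopic with fixed endpoints to $\varphi^t_F\varphi^t_P\varphi^t_R$, where $R$ belongs to a fixed finite set of Hamiltonians generating loops. The Hamiltonian $H'$ of the latter path satisfies $\|H'-F\|\le\|P\|+\|R\|$. The first item follows from \eqref{e:lip}, with $c=\max\|R\|$.

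The second item follows from Lagrangian control, since $B_j$ meets neither $L^j$ nor $L^0$.

For the third, put $F:=\sum_{j\le i\le m}t_iH_i$. This function is equal to $t_j$ on $\partial D_j$. It vanishes on the other components of $L^j$ and on $L^0$. Lagrangian control gives $\eta_j(F)=t_j/k_j$, and we conclude by \eqref{e:lip}.
\end{proof}

\subsection{Proof of Theorem \ref{t:surf}}

\begin{proof}
Let $E\subset\R^\N$. If every coordinate is bounded on $E$, then $E$ is relatively compact. So is $\Phi(E)$, which is therefore coarsely bounded.

Conversely, suppose that $\Phi(E)$ is coarsely bounded, and fix $j\ge1$. Let $V$ be given by Proposition \ref{p:disc} for the disc $B_j$. By Proposition \ref{p:Ros}, we have $\Phi(E)\subset V^k$ for some $k$. Let $t\in E$. Since $V^k$ is open, it contains the time-one map of $\sum_{i\le m}t_iH_i$ for all large $m$. Proposition \ref{p:disc} and the first two items of Lemma \ref{l:eta} then give
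\[\Big|\,\eta_j\Big(\sum_{i\le m}t_iH_i\Big)\Big|\le C_j,\]
where $C_j$ depends neither on $t\in E$ nor on $m$. By the third item,
\[|t_j|\le k_j\Big(C_j+\sum_{i<j}|t_i|\Big)\qquad\text{for all }t\in E.\]
By induction on $j$, every coordinate is bounded on $E$.

Finally, we apply this to $E=\ker\Phi$. It is a subgroup of $\R^\N$ on which every coordinate is bounded, so it is trivial and $\Phi$ is injective.
\end{proof}

\begin{remark}
Theorem \ref{t:cells} remains valid on surfaces. By part (b), $\cG$ is at bounded distance from every point of $\cH$, so it is only the embedding half of Theorem \ref{t:high}(b) which fails. By part (a), each length function on $\cG$ which is not dominated by $\ell_M$ is unbounded on the measure-preserving elements of some cell group. Such length functions exist, by Theorem \ref{t:surf}. In view of the proof of Corollary \ref{c:cell}, Proposition \ref{p:four} is therefore false for $n=2$, even if four is replaced by any other number of factors.
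\end{remark}

\end{document}
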